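# Fast rotation shortens the lifespan of non-homogeneous ideal fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lifespan of smooth solutions to the 2-D density-dependent incompressible Euler equations with Coriolis force, as the Rossby number $\varepsilon$ goes to $0$. For *every* smooth non-constant density which is constant at infinity, we construct smooth, uniformly bounded initial velocities whose solutions blow up before time $C\sqrt\varepsilon\log(1/\varepsilon)$. There is no forcing, boundary or vacuum. The rate is sharp in a class of ill-prepared data. The direction of a geostrophic current decides what happens near it. If the heavier fluid lies somewhere on its left, blow-up occurs for data which are well-prepared to any order. Otherwise, sufficiently well-prepared solutions exist on any fixed time interval and converge to the current. We deduce that fast rotation does not make the lifespan tend to infinity in the slightly non-homogeneous regime either.

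**Keywords:** density-dependent incompressible Euler system; Coriolis force; low Rossby number; lifespan; finite-time blow-up; Rossby waves.

## 1. Introduction

### The Euler–Coriolis system: some physical insight

We consider an ideal incompressible fluid with variable density on the rotating plane $\mathbb R^2$:
$$
\begin{cases}
\partial_t\varrho+u\cdot\nabla\varrho=0\\
\varrho\,(\partial_tu+u\cdot\nabla u)+\dfrac1\varepsilon\,\varrho\,u^\perp+\nabla p=0\\
\operatorname{div}u=0 .
\end{cases}\tag{E}
$$
When $\varrho$ is constant, the Coriolis force is a gradient and smooth solutions are global. When $\varrho$ varies, this force has two effects. It generates Rossby waves, with frequency of order $1/\varepsilon$. It also acts on a current $U$ like a gravity of size $|U|/\varepsilon$, pointing to the right of the current. Heavy fluid on the left is then "on top", and a Rayleigh–Taylor instability develops at the rate $\varepsilon^{-1/2}$.

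### Known results

For homogeneous fluids in three dimensions, rotation is stabilising. It lengthens the lifespan [7] and gives global solutions for localised data [9, 12].

For variable density, the local theory and lower bounds for the lifespan without rotation are due to Danchin [5] and Danchin and Fanelli [6]. Fanelli and Gallagher [8] studied the fast rotation limit for viscous fluids. Sbaiz [13] treated (E) in the *slightly non-homogeneous* regime $\varrho=1+\varepsilon R$. He proved existence on a uniform time interval and convergence to the quasi-homogeneous Euler system
$$
\partial_tR+u\cdot\nabla R=0,\qquad \partial_tu+u\cdot\nabla u+Ru^\perp+\nabla\Pi=0,\qquad \operatorname{div}u=0. \tag{QHE}
$$
Three questions are left open in [13]. What happens in the *fully non-homogeneous* regime? Does the lifespan tend to infinity as $\varepsilon\to0$? Is (QHE) globally well-posed?

Singularities of non-rotating fluids have recently been built from cascades of oscillating layers, following Córdoba and Martínez-Zoroa [4]. See [3] and [1] for the forced non-homogeneous Euler and Boussinesq equations, and [11, 2] for the unforced 3-D Euler equations. Shao, Wei and Zhang [15] treat axisymmetric flows, building on work of Chen, Hou and Xiang on the Boussinesq system. The preprint [16] gives smooth blow-up for (E) without the Coriolis term. These results give no information on the limit $\varepsilon\to0$, because the Coriolis force is not a perturbation beyond times of order $\varepsilon$.

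### New results

We answer the three questions. In the fully non-homogeneous regime there is no uniform time of existence, whatever the non-constant density. We find the rate at which the lifespan collapses, and we characterise the geostrophic currents near which a limit can still be taken. The other two questions have a negative answer.

Our proof uses none of the above blow-up theorems, but it borrows several of their ideas.

- From [11, 2] we take the correction of errors by a boundary value problem in time, and the asymmetric profiles which preserve a one-sided bound on the pressure Hessian.
- Smoothing between stages and slowly increasing regularity indices also appear in [2]. Layers in Lagrangian variables also appear in [15].
- A shooting argument which leaves a layer horizontal and free of shear is used in [1], where an external force does the steering.

The main new difficulty is that the boundary value problem is not coercive here, since Rossby waves oscillate about $\varepsilon^{-1/2}$ times during one e-folding of the instability. We solve it with a complex impedance condition, two almost conserved energies and a duality argument. Moreover, the initial density is prescribed, and the steering is done by two auxiliary unstable layers.

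### Overview of the contents

Section 2 contains the statements. Section 3 constructs approximate solutions and proves the lower bounds. Section 4 studies the Lagrangian problem. Section 5 adds one oscillating layer to a solution, and Section 6 iterates this step.

### Notation and conventions

We write $v^\perp=Jv=(-v^2,v^1)$, $\nabla^\perp=J\nabla$, $(\nabla X)_{ij}=\partial_jX^i$ and $a\otimes b=ab^T$. The Leray projector is $\mathbb P$, its range is $L^2_\sigma$, and $H^\infty=\bigcap_mH^m$. Regularity indices are integers. Constants $c,C$ may depend on the fixed profiles and on regularity indices. They never depend on the parameters $\delta,\beta,\Lambda$ introduced below.

## 2. Setting of the problem and main results

### 2.1 Formulation

Fix $r_0\in H^\infty(\mathbb R^2)$ with $r_0\not\equiv0$ and $\underline\varrho:=1+\inf r_0>0$. Write $\varrho=1+\delta r$ and $\beta=\delta/\varepsilon$. Since $u^\perp$ is a gradient, (E) becomes
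$$
\begin{cases}
\partial_tr+u\cdot\nabla r=0,\qquad \operatorname{div}u=0\\
(1+\delta r)(\partial_tu+u\cdot\nabla u)+\beta\,r\,u^\perp+\nabla\pi=0\\
(r,u)_{|t=0}=(r_0,u_0).
\end{cases}\tag{2.1}
$$
We treat $\delta\in[0,1]$ and $\beta>0$ as independent parameters, and set $\varrho_0=1+\delta r_0$. The fully non-homogeneous regime is $\delta=1$, $\beta=1/\varepsilon$. The slightly non-homogeneous regime is $\delta=\beta\varepsilon$ with $\beta$ fixed. For $\delta=0$ we get (QHE), with $R=\beta r$.

All initial velocities are divergence-free and belong to $H^\infty$. Let $T^*(u_0)$ be the lifespan of the unique smooth solution. We use two standard facts of the local theory (see [5] and Chapter 4 of [13]). First, the solution persists as long as its $H^3$ norm is bounded. Second, if $u_{0,k}\to u_0$ in $H^\infty$ and $T<T^*(u_0)$, then for large $k$ the solutions are uniformly bounded in $H^3$ on $[0,T]$. The latter follows from the usual $H^3$ estimate for the difference of two solutions.

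By Sard's theorem, there is a closed annulus $\mathcal O$ on which $\nabla r_0\neq0$ and which is foliated by closed level curves of $r_0$. We fix any such annulus. A *geostrophic current* is a field
$$
U=-\phi\,\nabla^\perp r_0,\qquad\text{that is,}\qquad U^\perp=\phi\,\nabla r_0,
$$
where $\phi$ is smooth, supported in $\mathcal O$ and constant on each level curve. The heavier fluid is on the left of the current exactly where $\phi>0$.

### 2.2 Main statements

Let $\mathcal B$ be the set of data with $\|u_0\|_{H^s}\le1$. Let $\mathcal B_{\mathcal O}$ be the set of data $u_0=v_0+w_0$, where $v_0$ is divergence-free and supported in $\mathcal O$, and $\|v_0\|_{H^s}+\beta^{1/2}\|w_0\|_{H^s}\le1$. These data are in general ill-prepared, since $v_0\cdot\nabla r_0$ need not be small.

**Theorem 2.1.** *Let $s\ge10$. There exist $c,C,\beta_0>0$ such that, for all $\delta\in[0,1]$ and $\beta\ge\beta_0$,*
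$$
c\,\beta^{-3/5}\le\inf_{u_0\in\mathcal B}T^*(u_0)\le C\,\frac{\log\beta}{\sqrt\beta},
\qquad\quad
c\,\frac{\log\beta}{\sqrt\beta}\le\inf_{u_0\in\mathcal B_{\mathcal O}}T^*(u_0)\le C\,\frac{\log\beta}{\sqrt\beta}.
$$

Without rotation, the lifespan is bounded below on $\mathcal B$. So the collapse is caused by the rotation.

To every geostrophic current $U$, Lemma 3.2 associates data $U^n_\beta=U+O(1/\beta)$ which are well-prepared to order $n$.

**Theorem 2.2.** *Let $U=-\phi\nabla^\perp r_0$ be a geostrophic current and let $s\ge3$. The following statements hold uniformly in $\delta\in[0,1]$.*

*(i) Assume that $\phi>0$ somewhere. For every $n\ge1$ there is $C$ such that, for all large $\beta$, some datum $u_0$ satisfies*
$$
\|u_0-U^n_\beta\|_{H^s}\le\beta^{-n}\qquad\text{and}\qquad T^*(u_0)\le C\beta^{-1/2}\log\beta .
$$

*(ii) Assume that $\phi\le0$ everywhere, and let $T_1>0$. There are $n$ and $C$ such that, for all large $\beta$, every datum with $\|u_0-U^n_\beta\|_{H^{s+3}}\le\beta^{-n}$ satisfies $T^*(u_0)>T_1$ and*
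$$
\sup_{[0,T_1]}\big(\|u-U\|_{H^s}+\|r-r_0\|_{H^s}\big)\le C/\beta .
$$

The upper bounds in Theorem 2.1 follow from (i) by taking $\|U\|_{H^s}=1/2$.

**Corollary 2.3.** *Let $R_0\in H^\infty$ be non-zero, let $s\ge10$, and let $\lambda>0$ be small. For every small $\varepsilon>0$ there is $u_{0,\varepsilon}$ with $\|u_{0,\varepsilon}\|_{H^s}\le\lambda$ such that the solution of (E) with data $(1+\varepsilon R_0,u_{0,\varepsilon})$ blows up before time $C\lambda^{-1/2}\log(1/\lambda)$. The constant $C$ does not depend on $\varepsilon$ or $\lambda$. The same statement holds for (QHE) with initial density $R_0$.*

**Proof.** Write $R_0=\beta_1r_0$ with $\inf r_0>-1$. Take $\delta=\beta_1\varepsilon$, or $\delta=0$ for (QHE). The map $(r,u)\mapsto(r,\lambda u)(\lambda t,x)$ turns solutions of (2.1) with parameter $\beta$ into solutions with parameter $\lambda\beta$. Apply Theorem 2.1 with $\beta=\beta_1/\lambda$. ∎

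## 3. Approximate solutions and uniform bounds

In this section we work in Eulerian variables. We construct well-prepared approximate solutions, and then we prove the lower bounds of Theorem 2.1.

### 3.1 The geostrophic expansion

For divergence-free $v$ we have $\operatorname{curl}(rv^\perp)=v\cdot\nabla r$. Notice also that the circulations of a geostrophic current along the level curves in $\mathcal O$ can be prescribed, through the choice of $\phi$.

**Lemma 3.1.** *Let $k\ge2$. Let $f\in H^k$ be a vector field supported in $\mathcal O$, with zero circulation along each level curve. Then $\operatorname{curl}f=-v\cdot\nabla r_0$ for a divergence-free $v$ supported in $\mathcal O$. The field $v$ depends linearly on $f$, and $\|v\|_{H^{k-2}}\le C\|f\|_{H^k}$.*

**Proof.** Let $q$ be the primitive of $f$ along the level curves, with zero mean on each of them. Then $f-\nabla q=\psi\nabla r_0$ with $\psi\in H^{k-1}$. Take $v=-\nabla^\perp\psi$. ∎

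**Lemma 3.2.** *Let $U_0=U$ be a geostrophic current. For $j\ge1$ there are smooth functions $r_j(t,x)$ with $r_j(0)=0$, and smooth divergence-free fields $U_j(t,x)$, all supported in $\mathcal O$, with the following property. The sums*
$$
r^{(n)}=\sum_{j=0}^n\beta^{-j}r_j,\qquad U^{(n)}=\sum_{j=0}^n\beta^{-j}U_j
$$
*solve the transport equation and the curl of the momentum equation in (2.1) up to $O(\beta^{-n})$. All bounds hold in every $C^k$ norm, locally in time and uniformly in $\delta$.*

We set $U^n_\beta:=U^{(n)}(0)$.

**Proof.** Expand $m=(1+\delta r)(\partial_tu+u\cdot\nabla u)=\sum\beta^{-j}m_j$. The system is equivalent to $\beta\partial_tr=\operatorname{curl}m$ and $\operatorname{curl}(m+\beta ru^\perp)=0$. Order by order, this reads
$$
\partial_tr_{j+1}=\operatorname{curl}m_j,\qquad U_{j+1}\cdot\nabla r_0=-\operatorname{curl}f_j,\qquad f_j:=m_j+\sum_{k=0}^jr_{j+1-k}U_k^\perp .
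$$
The first equation defines $r_{j+1}$. Lemma 3.1 solves the second one, provided $f_j$ has zero circulations.

If $z$ is a geostrophic current, then $z^\perp$ is normal to the level curves. Hence
$$
U\cdot\nabla z+z\cdot\nabla U=\nabla(U\cdot z)+(\operatorname{curl}U)z^\perp+(\operatorname{curl}z)U^\perp
$$
has zero circulations. Since $\varrho_0$ is constant on level curves, $f_0$ has zero circulations too. For $j\ge1$, we may add a time-dependent geostrophic current $z$ to $U_j$ without affecting the earlier equations. This changes the circulation of $f_j$ by $\varrho_0\,\partial_t\oint z$. We choose $z$ by integration in time so that the circulation vanishes. ∎

### 3.2 Lower bounds for the lifespan

**Step 1: linear Rossby waves.** The operator $\mathsf R=-(\mathbb P\varrho_0)^{-1}\mathbb Pr_0J$ is skew-adjoint on $L^2_\sigma$ for the weight $\varrho_0$. It maps $H^k$ to $H^{k+1}$, because $\operatorname{curl}(\varrho_0\mathsf Rv)=-v\cdot\nabla r_0$. It also annihilates geostrophic currents.

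Let $v_0$ be as in the definition of $\mathcal B_{\mathcal O}$. Subtracting a geostrophic field $z_0$ with the same circulations and applying Lemma 3.1, we get $v_0=z_0+\mathsf Rv_1$. Five such steps give $v_0=z_0+\mathsf R^5v_5$, with $\|z_0\|_{H^5}+\|v_5\|_{L^2}\le C$. Therefore
$$
\bar u(t):=e^{\beta t\mathsf R}v_0=z_0+\mathsf R^5e^{\beta t\mathsf R}v_5
$$
is bounded in $H^5$, uniformly in $t$ and $\beta$. The function $\bar r=\beta^{-1}\operatorname{curl}(\varrho_0(\bar u-v_0))$ solves $\partial_t\bar r=-\bar u\cdot\nabla r_0$.

For data in $\mathcal B_{\mathcal O}$ we use this pair and set $\ell=\beta^{-1/4}$. For data in $\mathcal B$ we take $\bar u=0$, $\bar r=0$ and $\ell=\beta^{-1/5}$.

**Step 2: rescaling.** Put
$$
x=\ell y,\quad t=\frac{\tau}{\beta\ell^2},\quad (u,\bar u)=\beta\ell^4(\mathsf u,\bar{\mathsf u}),\quad r=r_0+\ell^2\sigma,\quad\bar r=\ell^2\bar\sigma .
$$
From now on, derivatives and norms refer to $y$. Let $D=\partial_\tau+\ell\,\mathsf u\cdot\nabla$, $\mathbf n=(\nabla_xr_0)(\ell y)$ and $v=\mathsf u-\bar{\mathsf u}$. Then
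$$
\begin{aligned}
&D(\sigma-\bar\sigma)=-v\cdot\mathbf n-\ell\,\mathsf u\cdot\nabla\bar\sigma,\\
&\varrho Dv+\ell^{-2}r_0v^\perp+\nabla\pi'=-\sigma\mathsf u^\perp-\ell\varrho\,\mathsf u\cdot\nabla\bar{\mathsf u}-\delta\ell^2\sigma\,\partial_\tau\bar{\mathsf u}.
\end{aligned}\tag{3.1}
$$
By Step 1, $\|\bar\sigma\|_{H^4}\le C\ell$. Moreover, $\bar{\mathsf u}$ and $\ell^2\partial_\tau\bar{\mathsf u}$ are bounded, and their gradients are bounded in $H^3$.

**Step 3: energy estimate.** Set $\omega=\operatorname{curl}(\varrho v)$ and
$$
\mathcal N^2=\|\sqrt\varrho\,v\|_{L^2}^2+\|\omega\|_{H^2}^2+\|\sigma-\bar\sigma\|_{H^3}^2 .
$$
Assume that $\mathcal N$ stays below a fixed constant. Then $\nabla\varrho=O(\ell)$ in $W^{2,\infty}+H^2$, so $\|v\|_{H^3}\le C\mathcal N$. The right-hand sides in (3.1) are $O(\mathcal N+\ell)$ in $H^3$. The singular term does not contribute to the $L^2$ estimate of $v$. Taking the curl gives
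$$
D\omega+\ell^{-1}v\cdot\mathbf n=O(\mathcal N+\ell)\quad\text{in }H^2 .
$$
Let $|\alpha|\le2$ and $z=\partial^\alpha v$. Each derivative falling on $\varrho$ or $\mathbf n$ gains a factor $\ell$. Hence
$$
\int\partial^\alpha(v\cdot\mathbf n)\,\partial^\alpha\omega=\int\varrho\,\mathbf n^\perp\cdot z^\perp\operatorname{curl}z+O(\ell\mathcal N^2)=O(\ell\mathcal N^2).
$$
In the last step we used $z^\perp\operatorname{curl}z=\operatorname{div}(z\otimes z)-\nabla|z|^2/2$ and integrated by parts. The usual commutator estimates for the transport terms now give $\mathcal N'\le C(\mathcal N+\ell)$.

For data in $\mathcal B$ we have $\mathcal N(0)\le C$. The solution thus exists for $\tau\le c$, that is, for $t\le c\beta^{-3/5}$. For data in $\mathcal B_{\mathcal O}$ we have $\mathcal N(0)\le C\ell^{-1}\beta^{-1/2}=C\ell$. The solution then exists for $\tau\le c\log(1/\ell)$, that is, for $t\le c\beta^{-1/2}\log\beta$. This proves the lower bounds in Theorem 2.1.

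## 4. Analysis of the Lagrangian problem

In this section we invert the linearised equations with polynomial bounds, and we use the inverse to correct approximate solutions. At the end we prove Theorem 2.2(ii).

Set $\mu=\beta^{-1/2}$. From now on **time is measured in units of $\mu$**, and a dot denotes the derivative in this time. Except in Subsection 4.5, we work on intervals $[0,T]$ with $1\le T\le T_0$, and we assume that $\mu T_0^3$ is smaller than a fixed small constant. Constants do not depend on $T_0$. The letter $\Lambda$ always denotes a number $\Lambda\ge1/\mu$, so multiplicative constants and powers of $T_0$ can be absorbed into powers of $\Lambda$.

### 4.1 Formulation

Define
$$
\mathcal X^m=\{Y\in C^3([0,T];H^m):Y(0)=0\},\qquad\mathcal Y^m=\mathcal X^m\times C^1([0,T];H^m),
$$
and denote both norms by $\|\cdot\|_m$. A *path* is a map $X(t,a)=a+Z(t,a)$ with $Z\in\mathcal X^m$ for all $m$. We write $\|X\|_m=\|Z\|_m$ and $F=\nabla X$. The functions $r_0$ and $\varrho_0$ are always evaluated at the label $a$. Let $\mathcal A=\varrho_0\partial_t^2+\mu^{-1}r_0J\partial_t$, and define the residual
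$$
\mathcal R(X)=(\mathcal R_1,\mathcal R_2)=\mathbb P\Big(JZ+\tfrac12\nabla Z^TJZ,\ \ F^T\mathcal AX\Big).
$$
One has $\operatorname{curl}\mathcal R_1=\det F-1$. We call $X$ *exact* if $\mathcal R(X)=0$. In that case $X(t)$ is a proper area-preserving local diffeomorphism, hence a diffeomorphism. The pair $r=r_0\circ X^{-1}$, $u=\mu^{-1}\dot X\circ X^{-1}$ is then the smooth solution of (2.1) with $u_0=\mu^{-1}\dot X(0)$, up to the original time $\mu T$.

Introduce the effective gravity $g$, a symmetric matrix $W$ and an operator $L_X$:
$$
g=\delta\ddot X+\mu^{-1}J\dot X,\qquad W=-\operatorname{sym}\big[F^T(\varrho_0\ddot F+g\otimes\nabla r_0)\big],
$$
$$
L_X\zeta=\varrho_0F^T\partial_t^2(F\zeta)+W\zeta+\mu^{-1}r_0J\dot\zeta .
$$
The operator $L_X$ contains no space derivatives. Since $\nabla Y^TY'+\nabla Y'^TY$ is a gradient for any two fields $Y,Y'$, we have
$$
\mathcal R(X+Y)=\mathcal R(X)+\mathbb P\big(F^TJY,\ F^T\mathcal AY-(\nabla\mathcal AX)^TY\big)+\mathcal Q(Y),
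$$
where $\mathcal Q(Y)=\mathbb P\big(\tfrac12\nabla Y^TJY,\ \nabla Y^T\mathcal AY\big)$.

Let $d_i=\operatorname{curl}\mathcal R_i$. We have the identities
$$
F^TJF=(1+d_1)J,\qquad F^T\nabla\mathcal AX-(\nabla\mathcal AX)^TF=d_2J,
$$
$$
\nabla\mathcal AX=\varrho_0\ddot F+\mu^{-1}r_0J\dot F+g\otimes\nabla r_0 .
$$
Substituting $Y=F\zeta$, we obtain
$$
\mathcal R(X+F\zeta)=\mathcal R(X)+\mathbb P(J\zeta,L_X\zeta)+\mathbb PE\zeta+\mathcal Q(F\zeta),\tag{4.1}
$$
$$
E\zeta=\Big(d_1J\zeta,\ \ \mu^{-1}r_0d_1J\dot\zeta+\tfrac12(\mu^{-1}r_0\dot d_1+d_2)J\zeta\Big).
$$
If $X$ is exact, then $E=0$, and the matrix in brackets in the definition of $W$ is already symmetric.

### 4.2 Linear theory and correction of errors

Let $V$ be the space of complex-valued $\zeta\in H^1(0,T;L^2_\sigma)$ with $\zeta(0)=0$. On $V$ we consider the form
$$
\mathfrak a_X(\zeta,\xi)=\int_0^T\!\!\!\int\Big[\varrho_0\,\partial_t(F\zeta)\cdot\partial_t(F\bar\xi)-W\zeta\cdot\bar\xi-\frac{r_0}{2\mu}\big(J\dot\zeta\cdot\bar\xi-J\zeta\cdot\dot{\bar\xi}\,\big)\Big]+i\int\zeta(T)\cdot\bar\xi(T).
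$$
The double integral is Hermitian. It equals $-\iint L_X\zeta\cdot\bar\xi$ when $\xi$ has compact support in time.

**Definition 4.1.** A path is *$\Lambda$-controlled* if $\det F\ge1/2$, $\|X\|_6\le\Lambda$, and
$$
\|\zeta\|_V\le\Lambda\,\|\mathfrak a_X(\zeta,\cdot)\|_{V^*}\qquad\text{for all }\zeta\in V.
$$
We require the same inequality on every interval $[0,T']$ with $1\le T'\le T$.

Since $\mathfrak a_X(\zeta,\xi)=\mathfrak a_X(\bar\xi,\bar\zeta)$, the inequality implies that $\mathfrak a_X$ defines an isomorphism from $V$ onto its antidual $V^*$. Up to doubling $\Lambda$, the inequality survives perturbations of $X$ of size $\Lambda^{-C}$ in $\mathcal X^3$.

**Lemma 4.2.** *Let $X$ be $\Lambda$-controlled. There is a linear operator $\mathcal G$ such that $\zeta=\mathcal Gf$ solves $\mathbb P(J\zeta,L_X\zeta)=\mathbb Pf$. For all $m,k\ge0$, the $k$-fold commutators of $\mathcal G$ with space derivatives map $\mathcal Y^m$ to $\mathcal X^m$, with norm at most $(\Lambda+\|X\|_{m+k+3})^C$.*

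**Proof.** Put $\zeta_1=-J\mathbb Pf_1$. Let $\zeta_2\in V$ solve $\mathfrak a_X(\zeta_2,\xi)=-\iint(f_2-L_X\zeta_1)\cdot\bar\xi$ for all $\xi\in V$. Set $\mathcal Gf=\zeta_1+\operatorname{Re}\zeta_2$. This is a solution, because $L_X$ is real and $J\zeta_2$ is a gradient.

The operator $\mathsf A=\mathbb P\varrho_0F^TF$ is self-adjoint on $L^2_\sigma$, and $\mathsf A\ge\Lambda^{-C}$. The equation expresses $\partial_t(\mathsf A\dot\zeta_2)$ in terms of $\zeta_2$, $\dot\zeta_2$ and the source, with coefficients which are $C^1$ in time. This upgrades the bound in $V$ to a bound in $\mathcal X^0$.

Thus $\mathcal G$ is built from $\mathbb P$, time derivatives, multiplications by coefficients, and the inverses of $\mathfrak a_X$ and $\mathsf A$. The $W^{k,\infty}$ norms of the coefficients are bounded by a power of $\Lambda+\|X\|_{k+3}$. The identity $[\partial,S^{-1}]=-S^{-1}[\partial,S]S^{-1}$, justified by difference quotients, gives the commutator bounds for $m=0$. The Leibniz rule extends them to all $m$. ∎

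**Lemma 4.3.** *There is $C_0$ with the following property. If $X$ is $\Lambda$-controlled and $\|\mathcal R(X)\|_4\le\Lambda^{-C_0}$, then there is an exact path $X+Y$ with*
$$
\|Y\|_m\le(\Lambda+\|X\|_{m+3})^C\,\|\mathcal R(X)\|_{m+1}\qquad\text{for all }m\ge3 .
$$

**Proof.** The curl of $\nabla Y^TY'$ is bilinear in $(\nabla Y,\nabla Y')$, and $H^2$ is an algebra. Hence
$$
\|\mathbb P(\nabla Y^TY')\|_{H^3}\le C\|Y\|_{H^3}\|Y'\|_{H^3},
$$
and $\mathcal Q$ is a bounded quadratic map from $\mathcal X^3$ to $\mathcal Y^3$. The norm of $E:\mathcal X^3\to\mathcal Y^3$ is at most $\Lambda^C\|\mathcal R(X)\|_4$. For large $C_0$, the map
$$
\zeta\longmapsto-\mathcal G\big(\mathcal R(X)+E\zeta+\mathcal Q(F\zeta)\big)\tag{4.2}
$$
is therefore a $\frac12$-contraction on a ball of $\mathcal X^3$ of radius $\Lambda^C\|\mathcal R(X)\|_4$. Let $\zeta$ be its fixed point and $Y=F\zeta$. By (4.1), $\mathcal R(X+Y)=0$.

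When conjugated by a space translation, the map (4.2) depends smoothly on the translation. So does its fixed point, which means that $\zeta\in\mathcal X^m$ for all $m$. Now apply $m-3$ space derivatives to the fixed point equation. The terms in which all derivatives fall on one copy of $\zeta$ form the differential of the contraction, and they are absorbed. With $P=(\Lambda+\|X\|_{m+3})^C$, the other terms give
$$
\|\zeta\|_m\le P\big(\|\mathcal R(X)\|_{m+1}+\|\zeta\|_{m-1}+\|\zeta\|_{m-1}^2\big).
$$
Since $\|\mathcal R(X)\|_{m+1}\le P$, the claim follows by induction on $m$. ∎

### 4.3 Control of the Rossby waves

Let $X^{(n)}$ be the flow of the field in Lemma 3.2, so that $\dot X^{(n)}=\mu\,U^{(n)}(\mu t,X^{(n)})$. We collect its properties for $t\le T_1/\mu$, with $T_1$ fixed.

All norms $\|X^{(n)}\|_m$ are bounded, $\det F=1$, and $\partial_t^kF=O(\mu^k)$. By Lemma 3.2, $r^{(n)}\circ X^{(n)}=r_0+O(\beta^{-n})$. Hence the field $F^T\mathcal AX^{(n)}$, which is supported in $\mathcal O$, has curl $O(\beta^{-n})$. It follows that
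$$
\|\mathcal R(X^{(n)})\|_m\le C\beta^{-n}\qquad\text{for all }m.\tag{4.3}
$$
The flow $\bar X$ of the steady field $\mu U$ satisfies $\dot{\bar X}=\mu\,\nabla\bar X\,U(a)$. Comparing $X^{(n)}$ with $\bar X$, we find $F^Tg=U^\perp+O(\mu^2)=\phi\nabla r_0+O(\mu^2)$. Consequently, for $X=X^{(n)}$,
$$
L_X\zeta=\partial_t(\varrho_0F^TF\dot\zeta)+qJ\dot\zeta-\phi\,(\zeta\cdot\nabla r_0)\nabla r_0+O(\mu^2)\,\zeta,\tag{4.4}
$$
where $q=\mu^{-1}r_0+O(\mu)$ is a scalar. Likewise, $W=-\phi\,\nabla r_0\otimes\nabla r_0+O(\mu^2)$.

**Proposition 4.4.** *For small $\mu$, the path $X^{(n)}$ is $\mu^{-5}$-controlled on $[0,T_0]$.*

**Proof.** *Step 1: reduction.* Assume first that $\mathfrak a_X(\zeta,\xi)=\iint f\cdot\bar\xi$ with $f\in L^2_tL^2$, and let $\|f\|$ denote that norm. Define on $L^2_\sigma$
$$
\mathsf A=\mathbb P\varrho_0F^TF,\qquad\mathsf K=\mu^{-1}\mathbb Pr_0J,\qquad\mathsf B=\mathbb P\,\phi\,\nabla r_0\otimes\nabla r_0 .
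$$
The operator $\mathsf K$ is skew-adjoint, while $\mathsf A$ and $\mathsf B$ are self-adjoint and bounded. Also $\mathsf A\ge c$ and $\dot{\mathsf A}=O(\mu)$. By (4.4),
$$
\partial_t(\mathsf A\dot\zeta)+\mathsf K\dot\zeta-\mathsf B\zeta=f',\qquad f'=-\mathbb Pf+O(\mu)\zeta+O(\mu)\dot\zeta .
$$
The imaginary part of $\mathfrak a_X(\zeta,\zeta)$ and the natural boundary condition at $t=T$ give
$$
\|\zeta(T)\|_{L^2}^2\le\|f\|\,\|\zeta\|_{L^2_tL^2},\qquad\|\dot\zeta(T)\|_{L^2}\le C\mu^{-1}\|\zeta(T)\|_{L^2}.\tag{4.5}
$$

*Step 2: two almost conserved energies.* With $(\cdot,\cdot)$ the $L^2$ product, set
$$
p_-=\mathsf A\dot\zeta,\qquad p_+=\mathsf A\dot\zeta+\mathsf K\zeta,\qquad e_\pm=(\mathsf A^{-1}p_\pm,p_\pm)-(\mathsf B\zeta,\zeta),
$$
$$
\mathcal N^2=\int_0^T\big(\|p_+\|_{L^2}^2+\|p_-\|_{L^2}^2+\|\zeta\|_{L^2}^2\big),\qquad\mathcal E=\mu^{-2}\|f\|\,\mathcal N+\mu\,\mathcal N^2 .
$$
Let $z=\mathsf A^{-1}\mathsf K\zeta=\mathsf A^{-1}(p_+-p_-)$. Since $\dot p_+=\mathsf B\zeta+f'$ and $\dot p_-=\dot p_+-\mathsf K\dot\zeta$, we get
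$$
\begin{aligned}
\dot e_-&=2\operatorname{Re}(f',\mathsf A^{-1}p_-)+O(\mu\|p_-\|^2_{L^2}),\\
\dot e_+&=2\operatorname{Re}(f',\mathsf A^{-1}p_+)+O(\mu\|p_+\|^2_{L^2})+2\operatorname{Re}(\mathsf B\zeta,z).
\end{aligned}
$$
The last term contains a cancellation. Write $z=\nabla^\perp\psi$ and $M=\varrho_0J^TF^TFJ$. The curl of $\mathsf Az=\mathsf K\zeta$ reads $\zeta\cdot\nabla r_0=\mu\operatorname{div}(M\nabla\psi)$, so in particular $z\in H^1$. Since $\phi\nabla r_0=U^\perp$ and $M$ is symmetric, integration by parts gives
$$
\operatorname{Re}(\mathsf B\zeta,z)=\mu\operatorname{Re}\int\operatorname{div}(M\nabla\psi)\;U\cdot\nabla\bar\psi=O(\mu\|z\|_{L^2}^2).
$$
Integrating backwards from $T$ and using (4.5), we conclude that $|e_\pm|\le C\mathcal E$ on $[0,T]$.

*Step 3: a virial identity.* A direct computation, in the spirit of Hörmander's multiplier method [10], shows that
$$
\big(\mathsf A^{-1}(p_++p_-),\,p_++p_-\big)=e_++e_-+2\frac{d}{dt}\operatorname{Re}(p_-,\zeta)-2\operatorname{Re}(f',\zeta).
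$$
Hence $\int_0^T\|p_++p_-\|_{L^2}^2\le CT\mathcal E$. Next, we have $\zeta(0)=0$ and
$$
\frac d{dt}(\mathsf A\zeta,\zeta)=\operatorname{Re}(p_++p_-,\zeta)+O(\mu\|\zeta\|^2_{L^2}).
$$
This gives $\int_0^T\|\zeta\|_{L^2}^2\le CT^3\mathcal E$. The bounds on $e_\pm$ then yield $\mathcal N^2\le CT^3\mathcal E$. Since $\mu T^3$ is small, we obtain $\|\zeta\|_V\le CT^3\mu^{-2}\|f\|$.

*Step 4: general sources.* The form $\mathfrak a_X+C\mu^{-2}(\cdot,\cdot)_{L^2_tL^2}$ is coercive on $V$. Given $\zeta$, let $\zeta'$ solve this coercive problem with source $\mathfrak a_X(\zeta,\cdot)$. The previous steps apply to $\zeta-\zeta'$, with $f=C\mu^{-2}\zeta'$. Therefore $\|\zeta\|_V\le CT^3\mu^{-4}\|\mathfrak a_X(\zeta,\cdot)\|_{V^*}$. ∎

### 4.4 Large perturbations with small support

In this subsection and in Sections 5 and 6, we assume that $\phi(a_*)>0$ at some point $a_*$. Fix a ball $\mathbb B$ centred at $a_*$ on which $\phi\ge0$. Let $\kappa(X)$ be the smallest $\kappa\ge0$ such that
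$$
W\le\kappa\,F^TF\quad\text{on }[0,T]\times\mathbb B,
$$
and set $\kappa_0=\underline\varrho\,T_0^{-2}$. Notice that $\kappa(X^{(n)})\le C\mu^2$ and $\Lambda^{-1}\le\mu\ll\kappa_0$.

**Lemma 4.5.** *There is $C_1$ with the following property. Let $X$ be $\Lambda$-controlled, and let $X'$ be a path with $\det F'\ge1/2$ and $\kappa(X')\le\kappa_0$. Assume that $\Theta=|F'-F|+|\dot F'-\dot F|+|W'-W|$ satisfies*
$$
\Theta\le\Lambda\ \text{ everywhere},\qquad\Theta\le\Lambda^{-C_1}\ \text{ for }|a-a_*|\ge\Lambda^{-C_1}.
$$
*Then $X'$ is $(\Lambda^C+\|X'\|_6)$-controlled.*

**Proof.** We adapt the duality argument of Schatz [14]. Let $\zeta\in V$, $\mathcal F=\|\mathfrak a_{X'}(\zeta,\cdot)\|_{V^*}$ and $\|\zeta\|_-=\|\zeta\|_{H^1_tH^{-1}}$. Fix $\chi\in C_c^\infty(\mathbb B)$ equal to $1$ near $a_*$. We use the forms and the norm of $V$ also for fields which are not divergence-free. The exponents $C$ below do not depend on $C_1$. First,
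$$
|(\mathfrak a_{X'}-\mathfrak a_X)(\zeta,\xi)|\le\Lambda^C\iint\Theta\,(|\zeta|+|\dot\zeta|)(|\xi|+|\dot\xi|).\tag{4.6}
$$
Since $X$ is controlled, for large $C_1$ this gives
$$
\|\zeta\|_V\le\Lambda^C(\mathcal F+\|\chi\zeta\|_V).\tag{4.7}
$$

Next, we test with $\mathbb P(\chi^2\zeta)$. As $\operatorname{div}\zeta=0$, this field differs from $\chi^2\zeta$ by $O(\|\zeta\|_-)$ in the norm of $V$. Moreover, $\mathfrak a_{X'}(\zeta,\chi^2\zeta)=\mathfrak a_{X'}(\chi\zeta,\chi\zeta)$. The Coriolis part of this expression is at most $C\mu^{-1}\|\zeta\|_V\|\zeta\|_-$, because $\mathbb P\,r_0\chi^2J$ maps $L^2_\sigma$ to $H^1$. With $Y=F'\chi\zeta$, Poincaré's inequality in time bounds the real part of the remaining terms from below by
$$
\iint\big(\varrho_0|\dot Y|^2-\kappa_0|Y|^2\big)\ge\frac{\underline\varrho}2\iint|\dot Y|^2\ge\Lambda^{-C}\|\chi\zeta\|_V^2 .
$$
Hence
$$
\|\chi\zeta\|_V^2\le\Lambda^C(\mathcal F+\|\zeta\|_-)\|\zeta\|_V.\tag{4.8}
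$$

Finally, let $\xi\in V$ solve $\mathfrak a_X(\cdot,\xi)=(\,\cdot\,,(1-\Delta)^{-1}\zeta)_V$. Commuting with one space derivative gives $\|\xi\|_{H^1_tH^1}\le\Lambda^C\|\zeta\|_-$. We also have $\|\zeta\|_-^2=\mathfrak a_X(\zeta,\xi)$. Using (4.6), Hölder's inequality on the small ball and the embedding $H^1\subset L^4$, we get
$$
\|\zeta\|_-\le\Lambda^C\big(\mathcal F+\Lambda^{-C_1/2}\|\zeta\|_V\big).\tag{4.9}
$$
For large $C_1$, inequalities (4.7)–(4.9) imply $\|\zeta\|_V\le\Lambda^C\mathcal F$. The same proof applies on every $[0,T']$. ∎

### 4.5 The stable direction: proof of Theorem 2.2(ii)

Here $\phi\le0$. On $[0,T_1/\mu]$, consider the path $X=X^{(n)}+\mu t\,(u_0-U^n_\beta)$. It satisfies (4.4), together with
$$
\|X\|_{s+3}\le C,\qquad\|\mathcal R(X)\|_{s+1}\le C\beta^{-n},\qquad\dot{\mathcal R}_1(0)=0.
$$
Define $\mathcal G$ as in Lemma 4.2, except that $\zeta_2$ now solves the Cauchy problem with $\zeta_2(0)=\dot\zeta_2(0)=0$. By (4.4), the energy
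$$
\int\varrho_0|F\dot\zeta_2|^2+|\phi|\,(\zeta_2\cdot\nabla r_0)^2+\mu^2|\zeta_2|^2
$$
grows at most at the rate $C\mu$, apart from the source term. So the conclusion of Lemma 4.2 holds with $\Lambda=\mu^{-C}$, where the exponent does not depend on $n$ once $\mu$ is small.

The proof of Lemma 4.3 uses nothing else. For large $n$, it gives an exact path $X+Y$ with $\|Y\|_s\le\beta^{-2}$. The first component of the source in (4.2) has zero time derivative at $t=0$. Therefore $\dot Y(0)=0$, and the initial velocity is $u_0$. Returning to Eulerian variables gives the claim. ∎

## 5. Description of the oscillations

In this section we add one oscillating layer to an exact path. Given a vector $b$, set $w=Fb$. For a scalar function $\alpha(t)$ we have $b\cdot L_X(\alpha b)=\mathcal D\alpha$, where
$$
\mathcal D\alpha=\partial_t\big(\varrho_0|w|^2\dot\alpha\big)-(b\cdot\nabla r_0)(g\cdot w)\,\alpha .
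$$

**Proposition 5.1.** *For every $s\ge6$ there is $N=N(s)$ with the following property. Let $X$ be exact and $\Lambda$-controlled, with $\|X\|_{s+3}\le\Lambda$ and $\kappa(X)\le\kappa_0/2$. Let $\Lambda^{-1}\le|b|\le\Lambda$ and $0<t_0<T$. Let $\alpha$ be a non-vanishing solution of $\mathcal D\alpha=0$ at $a=a_*$ on $[t_0,T]$, such that*

1. *$|\alpha|\le\Lambda$, $\ |\dot\alpha|\le\Lambda|\alpha|$, and $|\alpha(t')|\le\Lambda|\alpha(t)|$ for $t'\le t$;*
2. *$|\alpha(t_0)|\le\Lambda^{-N}$;*
3. *$\big(2\varrho_0\dot\alpha\,\dot w-\alpha\,(b\cdot\nabla r_0)\,g\big)\cdot w^\perp\ge0$ at $a=a_*$.*

*Then there is an exact, $\Lambda^N$-controlled path $X'$ with $\|X'\|_{s+4}\le\Lambda^N$, for which each of the quantities*
$$
\kappa(X')-\kappa(X),\qquad\|\dot X'(0)-\dot X(0)\|_{H^s},\qquad\|(g'-g)(\cdot,a_*)\|_{C^1[0,T]}\tag{5.1}
$$
*is at most $\Lambda^{-1}$. Moreover, at $a=a_*$,*
$$
\|F'-F(I+\alpha\,b\otimes b^\perp)\|_{C^2[t_0,T]}\le\Lambda^{-1}.\tag{5.2}
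$$

**Proof.** We use an order of expansion $n$, a length $\ell=\Lambda^{-k}$ and a wavelength $h=\ell^{k'}$. The numbers $n,k,k',N$ are chosen large in this order, and they depend only on $s$. In bounds written as $\Lambda^C$, the exponent depends on none of them. A quantity is *moderate* if each of its norms is bounded by a power of $1/\ell$ which does not depend on $k'$ or $N$.

*Step 1: smoothing.* Let $X^\ell$ be obtained by mollifying $X-a$ in space at scale $\ell$. Then
$$
\|X^\ell\|_{s+3}\le\Lambda,\qquad\|X^\ell-X\|_{s+2}+\|\mathcal R(X^\ell)\|_{s+1}\le\ell\Lambda^C,
$$
and all norms of $X^\ell$ are moderate. For large $k$, Lemma 4.3 gives an exact, $2\Lambda$-controlled path $\hat X$, all of whose norms are moderate, with $\|\hat X-X\|_s\le\ell\Lambda^C$. In the rest of the proof, $F,g,W,w,\mathcal D$ refer to $\hat X$. For $|a-a_*|\le\ell$, these coefficients differ by $O(\ell\Lambda^C)$ from those of $X$ at $a_*$.

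*Step 2: the amplitude equation.* By its equation, $\alpha$ satisfies $|\ddot\alpha|+|\partial_t^3\alpha|\le\Lambda^C|\alpha|$. Let $p(t)$ be the value of $\varrho_0|w|^2$ for $X$ at $a_*$. For $|a-a_*|\le\ell$, the operator $y\mapsto\alpha^{-1}\mathcal D(\alpha y)$, from $C^3$ to $C^1$, is within $\ell\Lambda^C$ of the operator $y\mapsto\alpha^{-2}\partial_t(p\alpha^2\dot y)$. The latter has the right inverse
$$
\varphi\longmapsto\int_{t_0}^t\frac1{p\alpha^2}\int_{t_0}^{t'}\alpha^2\varphi\ dt''\,dt',
$$
whose norm is at most $\Lambda^C$ by hypothesis 1. A Neumann series then gives a right inverse of $\alpha^{-1}\mathcal D\alpha$, with moderate derivatives in $a$. It also gives a moderate solution $y_0(t,a)$ of $\mathcal D(\alpha y_0)=0$, with $\|y_0-1\|_{C^3_t}\le\ell\Lambda^C$.

*Step 3: the expansion.* We choose three moderate functions.

- A cut-off $\chi(a)\in[0,1]$, supported in $|a-a_*|<\ell$, with $\chi(a_*)=1$.
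- A cut-off $\vartheta(t)$ at scale $1/\Lambda$, vanishing up to slightly after $t_0$ and equal to $1$ for $t\ge t_0+1/\Lambda$. Where $t\ge t_0$ and $\vartheta\ne1$, we have $|\alpha|\le e\Lambda^{-N}$.
- A $2\pi$-periodic profile $\psi(\theta)$ with zero mean, such that $\psi'(0)=1$ and $-\ell\le\psi'\le1$. For $\psi'$, take a bump of width $\ell$, subtract its mean and normalise.

We look for
$$
\tilde X=\hat X+\sum_{j=1}^nh^jY_j(t,a,\theta),\qquad Y_j=F\zeta_j,\qquad\theta=b^\perp\cdot(a-a_*)/h .
$$
Put $(L_1,\mathcal A_1)=(J,\tfrac12J)$ and $(L_2,\mathcal A_2)=(L_{\hat X},\mathcal A)$. We add the gradient of $\sum_jh^jP_{i,j}(t,a,\theta)$ to the $i$-th component of (4.1), before projecting. The terms of order $h^j$ cancel if, for $i=1,2$,
$$
L_i\zeta_j+\sum_{l+l'=j}\nabla Y_l^T\mathcal A_iY_{l'}+\nabla P_{i,j}+\Big(\partial_\theta P_{i,j+1}+\sum_{l+l'=j+1}\partial_\theta Y_l\cdot\mathcal A_iY_{l'}\Big)b^\perp=0.\tag{5.3}
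$$
Here $\nabla$ is taken at fixed $\theta$. We split each function into its mean in $\theta$ and its oscillating part, marked by a star. Starting from $P^*_{i,1}=0$, we solve (5.3) for $j=1,\dots,n$ as follows.

(a) Take the scalar product of the oscillating part of (5.3) with $b$. This prescribes $b\cdot L_i\zeta_j^*$ in terms of earlier quantities. Write $\zeta_j^*=\lambda b+\lambda'b^\perp$. The equation with $i=1$ determines $\lambda'$ algebraically. The equation with $i=2$ then prescribes $\mathcal D\lambda$. We solve it by Step 2 and multiply the solution by $\vartheta$. For $j=1$ the sources vanish, and we take
$$
\zeta_1^*=\vartheta\,\chi\,\alpha\,y_0\,\psi(\theta)\,b .
$$

(b) Take the mean of (5.3). The mean of $\partial_\theta Y_l\cdot\mathcal A_iY_{l'}$ involves only oscillating parts, which are now known. Lemma 4.2 thus gives the means of $\zeta_j$ and of $\nabla P_{i,j}$.

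(c) The component of the oscillating part along $b^\perp$ gives $P^*_{i,j+1}$, by integration in $\theta$.

Every oscillating source contains at least one oscillating factor. By induction, each oscillating part vanishes for $t\le t_0$ and for $|a-a_*|\ge\ell$, and it equals $\alpha(t)$ times a moderate function. The means of the $\zeta_j$ are moderate in every $\mathcal X^m$. No time regularity is lost: the equations with $i=1$ hold in $C^3_t$, and those with $i=2$ hold in $C^1_t$.

The only errors in (5.3) come from $\vartheta$, and they are moderate multiples of $\Lambda^{-N}$. We choose $k'$ so large that the finitely many moderate factors involved are much smaller than $h^{-1/2}$. Then we choose $N$ so that $\Lambda^{-N}\le h^{n+1}$. This gives
$$
\|\tilde X\|_{s+7}\le h^{-s-7},\qquad\|\mathcal R(\tilde X)\|_{s+5}\le h^{n-s-5}.\tag{5.4}
$$
Set $\omega=\vartheta\chi\alpha y_0\psi'(\theta)$ and $\Sigma=I+\omega\,b\otimes b^\perp$, so that $\det\Sigma=1$. Uniformly in $a$,
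$$
\tilde F=F\Sigma+O(h^{1/2})\ \text{ in }C^3_t,\qquad\tilde g=g+O(h^{1/2})\ \text{ in }C^1_t.\tag{5.5}
$$
Only the means are present near $t=0$. Hence $\|\partial_t(\tilde X-\hat X)(0)\|_{H^s}\le h^{1/2}$.

*Step 4: the one-sided bound.* Since $\hat X$ is exact, we have
$$
F^T\big(\varrho_0\partial_t^2(F\Sigma)+g\otimes\nabla r_0\big)=-W\Sigma+(F^TQ)\otimes b^\perp,
$$
where $Q=\varrho_0(\ddot\omega w+2\dot\omega\dot w)-\omega(b\cdot\nabla r_0)g$. Notice that $Q\cdot w=\mathcal D\omega$. By Step 2 and hypothesis 3,
$$
Q=\chi\,\psi'\,\nu\,w^\perp+O(\ell\Lambda^C),\qquad\text{with }0\le\nu(t)\le\Lambda^C .
$$
We also have $F^Tw^\perp=b^\perp=\Sigma^Tb^\perp$. Therefore
$$
\tilde W=\Sigma^TW\Sigma-\chi\,\psi'\,\nu\;b^\perp\otimes b^\perp+O(\ell\Lambda^C).
$$
Since $\psi'\ge-\ell$, we conclude that $\kappa(\tilde X)\le\kappa(X)+\ell\Lambda^C$.

*Step 5: conclusion.* The coefficients $F,\dot F,W$ of $\tilde X$ and of $\hat X$ differ by at most $\Lambda^C$ everywhere. They differ by at most $h^{1/2}\Lambda^C$ for $|a-a_*|\ge\ell$. For large $k$, Lemma 4.5 applies with $\Lambda^C$ in place of $\Lambda$, and shows that $\tilde X$ is $h^{-s-8}$-controlled.

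If $n$ is large in terms of $s$, then (5.4) and Lemma 4.3 give an exact path $X'$ with $\|X'-\tilde X\|_{s+4}\le h$. This path also satisfies (5.5) and the bound of Step 4, so Lemma 4.5 applies to it as well. At $a=a_*$ we have $\omega=\vartheta\alpha y_0$. Thus all the quantities in (5.1) and (5.2) are at most $\ell\Lambda^C\le\Lambda^{-1}$. ∎

## 6. Blow-up: end of the proof

In this section we combine three layers into a cycle, and then we iterate the cycle. A steep layer carries a strong shear, which would hinder the growth of the next one. The first two layers of the cycle steer the third, so that its shear has a double zero in time.

### 6.1 The system for the amplitudes

**Lemma 6.1.** *There are non-zero vectors $v_1,v_2,v_3$, a number $\tau_1$ and absolute constants $\eta,c,C>0$ with the following property. Let $\Gamma\ge2C$, and let $\Phi_0,G$ be matrix functions on $[-\Gamma,\tau_1]$ with*
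$$
\|\Phi_0-I\|_{C^2}+\|G-e_2\otimes e_2\|_{C^1}\le\eta.\tag{6.1}
$$
*Then there are non-vanishing functions $\alpha_1,\alpha_2,\alpha_3$ such that, with $w_j=\Phi_{j-1}v_j$ and $\Phi_j=\Phi_{j-1}(I+\alpha_j\,v_j\otimes v_j^\perp)$:*

*(a) $(|w_j|^2\alpha_j')'=(Gv_j\cdot w_j)\,\alpha_j$;*

*(b) $|\alpha_j|\le Ce^{c\tau}$, $\ |\alpha_j^{(k)}|\le C|\alpha_j|$ for $k\le3$, and $|\alpha_j(\tau')|\le C|\alpha_j(\tau)|$ for $\tau'\le\tau$;*

*(c) $(2\alpha_j'w_j'-\alpha_jGv_j)\cdot w_j^\perp\ge c|\alpha_j|$;*

*(d) $\alpha_3(\tau_*)=-1$ and $\alpha_3'(\tau_*)=\alpha_3''(\tau_*)=0$ for some $\tau_*\in[-C,\tau_1-c]$.*

*Moreover, suppose that $(\Phi_{j-1},G)$ is changed by $\eta'\le\eta$ in $C^2\times C^1$. Then the new equation (a) has a solution which satisfies (b) and (c) and is within $C\eta'$ of $\alpha_j$ in $C^2$.*

**Proof.** Take $v_j=(1,\iota p_j)$, with $(p_1,p_2,p_3)=(1,-1,p)$. The small positive numbers $p,\iota,\eta$ are chosen in this order. Write
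$$
\alpha_j=-\frac{y_j}{\iota p_j},\qquad w_j=(A_j,\iota B_j),\qquad\sigma=\iota\tau .
$$
In this proof, primes denote derivatives in $\sigma$. We have $\Phi_jv_k=\Phi_{j-1}v_k+(1-p_k/p_j)\,y_jw_j$. When $\Phi_0=I$ and $G=e_2\otimes e_2$, equation (a) reads
$$
\big((A_j^2+\iota^2B_j^2)\,y_j'\big)'=p_jB_j\,y_j,\tag{6.2}
$$
and the left-hand side of (c) equals
$$
y_jA_j-2\iota^2p_j^{-1}y_j'\,(A_jB_j'-B_jA_j').\tag{6.3}
$$

*Step 1: the model.* We solve (6.2) with $\iota=0$, starting from $\sigma=-\infty$. For the first layer, $A_1=B_1=1$, and we take $y_1=e^\sigma$. Then $A_2=1+2e^\sigma$ and $B_2=2e^\sigma-1$.

Let $y$ be the solution of the second equation with $y\sim e^\sigma$ at $-\infty$. The function $S=A_2^2y'$ satisfies $S'=(1-2e^\sigma)y$. It is positive at first, and $y$ increases as long as $S>0$. So $S$ cannot stay positive for ever, and it has a first zero $\sigma_1$. We work on $(-\infty,\sigma_1]$ and set $\tau_1=\sigma_1/\iota$. Fix $\lambda_1>0$ such that $1+e^\sigma-\lambda_1S<-1$ at some point. Take $y_2=\lambda y$, with $\lambda\in[0,\lambda_1]$.

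For the third layer,
$$
A_3=1+(1-p)e^\sigma+(1+p)\lambda yA_2,\qquad B_3=p+(1-p)e^\sigma-(1+p)\lambda S' .
$$
The function $z=A_3^2y_3'/(py_3)$ solves $z'=B_3-pz^2/A_3^2$. With $z(-\infty)=1$, this is
$$
z=1+(1-p)e^\sigma-(1+p)\lambda S+p\int_{-\infty}^\sigma\Big(1-\frac{z^2}{A_3^2}\Big).
$$
For small $p$, a contraction in the norm $\sup e^{-\sigma}|z-1|$ solves this equation. It gives, uniformly in $\sigma$ and $\lambda$,
$$
z=1+e^\sigma-\lambda S+O(p).\tag{6.4}
$$
In the model we have $A_j\ge1$ for all three layers. The logarithmic derivatives of $y_1$, $y$ and $y_3$ are bounded, and they have positive limits at $-\infty$.

*Step 2: perturbation.* Each equation (a) is equivalent to a Riccati equation for $|w_j|^2y_j'/y_j$. We solve it forwards from $\tau=-\Gamma$, starting from the value of the model. We normalise $y_j$ by giving it the value of the model at $\sigma_1$.

At $-\infty$, the model solutions of the Riccati equations tend to linearly attracting equilibria. So for small perturbations of the coefficients, the solutions exist on the whole interval. They depend on the coefficients in a Lipschitz way in the supremum norm, uniformly in $\Gamma$ and $\lambda$. In particular, $y_j'/y_j$ stays bounded, and it stays above a positive constant for $\sigma\le-C$. This proves (b). By the exponential decay, $y_j$ also depends on the coefficients in a Lipschitz way in $C^2$.

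We apply this to $j=1,2,3$ in turn, with $\iota$ small and then $\eta$ small. Property (c) follows from (6.3) and $A_j\ge1$. The last assertion of the lemma follows from the same Lipschitz dependence.

*Step 3: shooting.* By (6.4) and Step 2, the actual function $z=|w_3|^2y_3'/(py_3)$ is within $1/4$ of $1+e^\sigma-\lambda S$. Its minimum depends continuously on $\lambda$. It is positive for $\lambda=0$ and negative for $\lambda=\lambda_1$. Choose $\lambda>0$ for which the minimum is zero.

Since $S$ vanishes at $-\infty$ and at $\sigma_1$, this minimum is attained in a fixed compact subset of $(-\infty,\sigma_1)$. At that point $z=z'=0$, so $y_3'=y_3''=0$. Multiplying $y_3$ by a constant, which is bounded above and below, gives (d). ∎

### 6.2 One cycle

From now on, all coefficients are evaluated at $a_*$. We rotate the coordinates so that $g_*:=\phi\nabla r_0(a_*)$ is a positive multiple of $e_2$. Given an exact path and a time $t_*$, set
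$$
F_*=F(t_*),\qquad\mathbf n=F_*^{-T}\nabla r_0,\qquad\gamma=\big(|g_*|\,|\mathbf n|/\varrho_0\big)^{1/2},\qquad\tau=\gamma\,(t-t_*),
$$
$$
\Phi_0(\tau)=F(t)F_*^{-1},\qquad G(\tau)=\frac{g(t)}{|g_*|}\otimes\frac{\mathbf n}{|\mathbf n|}.
$$
The vector $\mathbf n$ is the Eulerian gradient of $r$ at the particle $a_*$ at time $t_*$, and $\gamma$ is the Rayleigh–Taylor growth rate. We say that $X$ has a *window of depth $\Gamma$* at $t_*$ if three conditions hold:

- $|\mathbf n|\ge|\nabla r_0(a_*)|/2$;
- the times with $|\tau|\le\Gamma$ lie in $[1,T]$;
- inequality (6.1) holds on $[-\Gamma,\Gamma]$.

**Proposition 6.2.** *There is a non-decreasing function $K(s)\ge2$ such that the following holds for all $s\ge6$, if $\mu$ is small independently of $s$. Let $X$ be exact and $\Lambda$-controlled, with*
$$
\|X\|_{s+3}\le\Lambda,\qquad\kappa(X)\le\kappa_0/4,\qquad\|g-g_*\|_{C^1}\le\mu^{1/2},
$$
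*and with a window of depth $\Gamma\ge K(s)\log\Lambda$. Then there is an exact path $X'$, on a shorter interval, which is $\Lambda^{K(s)}$-controlled and satisfies $\|X'\|_{s+4}\le\Lambda^{K(s)}$. The quantities in (5.1) are at most $\Lambda^{-1}$. Finally, $X'$ has a window of depth $\Lambda^{1/7}$ with $|\mathbf n'|\ge2|\mathbf n|$.*

**Proof.** *Step 1: adding three layers.* Restrict $X$ to $[0,t_*+\tau_1/\gamma]$ and set $t_0=t_*-\Gamma/\gamma$. We have $|F_*^{\pm1}|\le C\Lambda$ and $c\le\gamma\le C\Lambda^{1/2}$. We keep $F_*$, $\mathbf n$ and $\gamma$ fixed while adding the layers.

Let $b_j=F_*^{-1}v_j$. Then $F_*(b_j\otimes b_j^\perp)F_*^{-1}=v_j\otimes v_j^\perp$ and $b_j\cdot\nabla r_0=v_j\cdot\mathbf n$. Thus the equation $\mathcal D\alpha=0$ is equation (a) of Lemma 6.1, and (c) gives hypothesis 3 of Proposition 5.1.

We apply that proposition three times, with $\Lambda$ replaced by $\Lambda^{10}$, $\Lambda^{10N}$ and $\Lambda^{10N^2}$. The amplitudes are $\alpha_1$, $\tilde\alpha_2$ and $\Lambda\tilde\alpha_3$. Here $\tilde\alpha_j=\alpha_j+O(\Lambda^{-9})$ solves the amplitude equation of the path constructed at the previous step. It is provided by (5.1), (5.2) and the last assertion of Lemma 6.1.

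Hypothesis 1 follows from (b). Hypothesis 2 holds because $C\Lambda e^{-c\Gamma}\le\Lambda^{-10N^3}$ when $K(s)$ is large. We obtain a path $X'$ with the stated bounds, for which
$$
\Phi:=F'F_*^{-1}=\Phi_2\,\big(I+\Lambda\alpha_3\,v_3\otimes v_3^\perp\big)+O(\Lambda^{-8})\quad\text{in }C^2_\tau .
$$

*Step 2: the new window.* We centre it at $\tau_*$. By (d),
$$
\mathbf n'=\Phi(\tau_*)^{-T}\mathbf n=\Lambda\,(v_3\cdot\mathbf n)\,w_3^\perp(\tau_*)+O(|\mathbf n|).
$$
At $\tau_*$, properties (a), (c) and (d) give $Gv_3\cdot w_3=0$ and $Gv_3\cdot w_3^\perp\ge c$. Hence $(v_3\cdot\mathbf n)w_3^\perp$ is a positive multiple of $g$, with length comparable to $|\mathbf n|$. It follows that $|\mathbf n'|$ is comparable to $\Lambda|\mathbf n|$, and $\gamma'$ is comparable to $\Lambda^{1/2}\gamma$. The new matrix $G$ equals $e_2\otimes e_2+O(\mu^{1/2})$ in $C^1$.

A window of depth $\Lambda^{1/7}$ corresponds to $|\tau-\tau_*|\le d$, with $d\le C\Lambda^{-5/14}$. By (d), this range lies inside the time interval. On it,
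$$
\Phi(\tau)\Phi(\tau_*)^{-1}=\Phi_2(\tau)\big(I+\Lambda(\alpha_3+1)\,v_3\otimes v_3^\perp\big)\Phi_2(\tau_*)^{-1}+O(\Lambda^{-7}).
$$
By (b) and (d), we have $|\alpha_3+1|\le Cd^3$, $|\alpha_3'|\le Cd^2$ and $|\alpha_3''|\le Cd$. Each derivative in the new time variable gains a factor $C\Lambda^{-1/2}$. Since $\Lambda d^3\le C\Lambda^{-1/14}$, the matrix above equals $I+O(\Lambda^{-1/14})$ in the new $C^2$ norm. So (6.1) holds for small $\mu$. ∎

### 6.3 Proof of Theorem 2.2(i)

We may assume $s\ge6$. Set $\Lambda_0=\mu^{-2n-10}$ and $T_0=C_*\log(1/\mu)$, with $C_*$ chosen below. Then $\mu T_0^3\to0$ as $\mu\to0$.

*The first path.* We apply (4.3), Proposition 4.4 and Lemma 4.3 to $X^{(n')}$, with $n'>n$ large. This gives an exact, $\Lambda_0$-controlled path $X_0$ on $[0,T_0]$, with $\|X_0-X^{(n')}\|_{s+3}\le\Lambda_0^{-1}$. It satisfies $\kappa(X_0)\le C\mu^2$. At $a_*$, it also satisfies
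$$
\|F-I\|_{C^2}+\|g-g_*\|_{C^1}\le C\mu T_0 .
$$
Hence $X_0$ has a window of depth $cT_0$ at $t_*=T_0/2$. We fix $C_*$ so that $cT_0\ge K(s)\log\Lambda_0$. We then take $\mu$ so small that $\Lambda_0^{1/7}\ge K(s)^2\log\Lambda_0$.

*The iteration.* Put $s_0=s$. Given $(X_k,s_k,\Lambda_k)$, let $X_{k+1}$ be the path provided by Proposition 6.2, and set $\Lambda_{k+1}=\Lambda_k^{K(s_k)}$. Let
$$
s_{k+1}=s_k+1\quad\text{if }\Lambda_k^{1/7}\ge K(s_k+1)^2\log\Lambda_k,\qquad s_{k+1}=s_k\quad\text{otherwise}.
$$
By induction, $\Lambda_k^{1/7}\ge K(s_{k+1})^2\log\Lambda_k\ge K(s_{k+1})\log\Lambda_{k+1}$. So each new window is deep enough for the next step. The conditions on $\kappa$ and $g$ persist, because $\sum_k\Lambda_k^{-1}\le2\Lambda_0^{-1}$. The iteration therefore never stops. Since $\Lambda_k\to\infty$, we also have $s_k\to\infty$.

*The limit.* The data $u_{0,k}=\mu^{-1}\dot X_k(0)$ belong to $H^\infty$ and satisfy
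$$
\|u_{0,k+1}-u_{0,k}\|_{H^{s_k}}\le\mu^{-1}\Lambda_k^{-1}.
$$
They converge in $H^\infty$ to a divergence-free field $u_0$, and
$$
\|u_0-U^n_\beta\|_{H^s}\le C\beta^{-n-1}+3\mu^{-1}\Lambda_0^{-1}\le\beta^{-n}.
$$
All the solutions have the same initial density $r_0$. For the $k$-th one, $\|\nabla r\|_{L^\infty}$ is at least $2^{k-1}|\nabla r_0(a_*)|$ at some original time not exceeding $\mu T_0$. If $T^*(u_0)>\mu T_0$, this contradicts the uniform $H^3$ bound recalled in Subsection 2.1. Hence
$$
T^*(u_0)\le\mu T_0=\tfrac12C_*\,\beta^{-1/2}\log\beta .
$$
This completes the proofs of Theorems 2.2 and 2.1. ∎

## Future perspectives

Two questions remain open. First, the rate in Theorem 2.1 is sharp on $\mathcal B_{\mathcal O}$, but on the whole ball $\mathcal B$ there is a gap between the exponents $1/2$ and $3/5$. Closing it seems to require an understanding of how Rossby waves focus near the critical points of the density. Second, our singular data depend on the Rossby number, although they converge as it goes to zero. We do not know whether the lifespan tends to zero for one fixed smooth datum.
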